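\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.7in,9.2in},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\dd}{\textup{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
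\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Projectively trivial tangent bundles in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer Biswas's question on restricted tangent bundles in positive characteristic by constructing, in every dimension and every characteristic $p>0$, smooth projective varieties whose cotangent bundle is a direct sum of copies of one ample line bundle.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $X$ be a complex projective manifold of dimension at least $2$ such that $\nu^*T_X$ is semistable for every morphism $\nu\colon C\to X$ from a smooth projective curve. Biswas asked whether $X$ must be a finite \'etale quotient of an abelian variety, and proved this for surfaces and for K\"ahler--Einstein manifolds (\cite{Bis09}). The general case is a theorem of Jahnke and Radloff (\cite[Theorem 0.1]{JR13}). In particular, the hypothesis forces $K_X\equiv 0$.

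\medskip

The question makes sense over any algebraically closed field, and this article answers it in positive characteristic. The answer is negative for every prime and in every dimension. Counterexamples exist already among varieties whose tangent bundle is \emph{projectively trivial}, that is, a direct sum of copies of one line bundle, and their canonical class can be ample.

\begin{thm}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $n\ge 2$ be an integer. There exist a smooth projective variety $X$ of dimension $n$ over $k$ and an ample line bundle $\sA$ on $X$ such that
\[
\Omega_X^1\cong \big(\sA^{\otimes p}\big)^{\oplus n}.
\]
\end{thm}

\begin{cor}\label{cor:main}
The variety $X$ of Theorem \ref{thm:main} has the following properties.
\begin{enumerate}
\item The pull-back of $T_X$ to any smooth projective curve is semistable, and $K_X$ is ample. In particular, $X$ is not a finite \'etale quotient of an abelian variety.
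\item The bundle $\Omega_X^1$ is ample and strongly semistable for every polarization, and yet the Miyaoka--Yau inequality fails:
\[
\big(2(n+1)c_2(X)-nc_1(X)^2\big)\cdot K_X^{n-2}=-\tfrac{1}{n}K_X^n<0.
\]
\item The variety $X$ does not lift to $W_2(k)$.
\end{enumerate}
\end{cor}

Our examples are wildly ramified covers of reductions modulo $p$ of compact ball quotients. Theorem \ref{thm:main} is deduced from the following computation of the cotangent bundle of an Igusa cover. Versality is recalled in Paragraph \ref{par:BT}.

\begin{thm}\label{thm:BT}
Let $S$ be a smooth variety of dimension $n\ge1$ over $k$, and let $G$ be a versal $p$-divisible group of dimension $1$ and height $n+1$ over $S$, with Hodge line bundle $\omega_G$. There exists a finite flat morphism $f\colon X\to S$, generically a $\textup{GL}_n(\bF_p)$-torsor, such that $X$ is smooth and $\Omega_X^1\cong \big(f^*\omega_G^{\otimes p}\big)^{\oplus n}$.
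\end{thm}

In dimension $2$ we give a second, elementary construction, which is independent of the first.

\begin{thm}\label{thm:surfaces}
Let $q\ge 3$ be a power of $p$, and let $C$ be the Fermat curve of degree $q+1$ over $k$. There exist a smooth projective surface $X$, finite and separable over $C\times C$, and an ample line bundle $\sB$ on $X$ such that $\Omega_X^1\cong\big(\sB^{\otimes q(q-2)}\big)^{\oplus 2}$.
\end{thm}

In both constructions the line bundle is a $p$-th power. Some divisibility by $p$ is unavoidable.

\begin{prop}\label{prop:divisibility}
Let $X$ be a smooth projective variety of dimension $n\ge 2$ over $k$ with $\Omega_X^1\cong\sL^{\oplus n}$ for a line bundle $\sL$. Then $\sL$ admits a connection. In particular, $p$ divides the degree of $\sL$ on every curve.
\end{prop}

\begin{rem}
Over $\mathbb{C}$, the theorem of Jahnke and Radloff was extended to klt varieties in \cite{GKP21}. Druel showed that a projectively flat tangent bundle of rank at least $2$ carries a holomorphic connection (\cite[Theorem 1.4]{Dru26}). Sarkar showed, using \cite[Lemma 3.1]{Bea00}, that abelian varieties are the only complex projective manifolds of dimension at least $2$ with projectively trivial tangent bundle (\cite[Theorem 3.1]{Sar26}). Proposition \ref{prop:divisibility} is what their arguments give in characteristic $p$, and our proof of it adapts Druel's.

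In positive characteristic, the earlier work known to us concerns tangent bundles that are trivial or numerically flat (\cite{MS87}, \cite{KW23}, \cite{EY23}). There $K_X\equiv 0$ is part of the hypothesis, and we do not address that case. The inequality $c_1^2\le 3c_2$ has long been known to fail in positive characteristic (see \cite{Szp79} and \cite{Eas08}). However, we know of no earlier variety of dimension at least $2$ with $K_X\not\equiv0$ whose tangent bundle is semistable on every curve.

The covers in Theorem \ref{thm:BT} are classical, and so is their smoothness (\cite{Igu68}, \cite{Dri74}, \cite{HT01}, \cite{Man08}). For $n=1$, the formula for $\Omega^1_X$ is the known description of the canonical bundle of an Igusa curve (see \cite[Chapter 12]{KM85}). The new point is the description of the whole cotangent bundle for $n\ge2$.
\end{rem}

\section{Notation, conventions and known facts}

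\subsection{General conventions}
We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral, and points are closed. The fiber of a vector bundle $\sE$ at a point $s$ is written $\sE(s)$, and $F$ denotes the absolute Frobenius morphism. We often use the same symbol for a function, a form or a section and for its pull-back.

\subsection{Frobenius-linear maps}
An additive map $\psi$ between vector spaces or vector bundles is \emph{$p$-linear} if $\psi(ae)=a^p\psi(e)$ for all scalars $a$. A $p$-linear map $\sE\to\sE'$ amounts to a linear map $F^*\sE\to\sE'$, and it induces $p$-linear maps on the fibers. Since $k$ is perfect, an injective $p$-linear map between $k$-vector spaces preserves linear independence.

\begin{fact}[{\cite[\S 14]{Mum70}}]\label{fact:fitting}
Let $\psi$ be a $p$-linear endomorphism of a finite-dimensional $k$-vector space $Q$. There is a $\psi$-stable decomposition $Q=Q_0\oplus Q_1$ such that $\psi$ is nilpotent on $Q_0$ and $Q_1$ has a basis of vectors fixed by $\psi$.
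\end{fact}

\begin{fact}[{\cite[\S 1.3]{Gos96}}]\label{fact:moore}
Elements $x_1,\ldots,x_m$ of $k$ are linearly independent over $\bF_p$ if and only if their Moore determinant
$\det\big(x_i^{p^j}\big)_{1\le i\le m,\ 0\le j\le m-1}$
is nonzero.
\end{fact}

\begin{lemma}\label{lemma:cyclic}
Let $\psi$ be a $p$-linear endomorphism of a $k$-vector space $Q$ of dimension $n$. If $\dim\ker\psi\le 1$, then there exists $e\in Q$ such that $e,\psi(e),\ldots,\psi^{n-1}(e)$ is a basis of $Q$.
\end{lemma}

\begin{proof}
Write $Q=Q_0\oplus Q_1$ as in Fact \ref{fact:fitting}, and set $r:=\dim Q_0$. If $r=0$, set $u:=0$. Otherwise, the bound $\dim\ker\psi^{r-1}\le r-1$ gives $u\in Q_0$ with $\psi^{r-1}(u)\neq0$. Then $u,\ldots,\psi^{r-1}(u)$ is a basis of $Q_0$, and $\psi^r(u)=0$.

Let $b_1,\ldots,b_{n-r}$ be a basis of $Q_1$ fixed by $\psi$. Choose $c_1,\ldots,c_{n-r}\in k$ linearly independent over $\bF_p$, and set $e:=u+\sum c_ib_i$. For $r\le j\le n-1$ we have $\psi^j(e)=\sum c_i^{p^j}b_i$, and these vectors form a basis of $Q_1$ by Fact \ref{fact:moore}. The vectors $\psi^j(e)$ with $j<r$ give a basis of $Q/Q_1$.
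\end{proof}

\subsection{Dickson polynomials}\label{par:dickson}
A monic polynomial with simple roots forming an additive group is additive (see \cite[\S 1.2]{Gos96}). We may therefore define polynomials $\delta_j\in\bF_p[x_1,\ldots,x_n]$ by
\begin{equation}\label{eq:dickson}
\prod_{c\in\bF_p^n}\Big(t-\sum_{i=1}^n c_ix_i\Big)=t^{p^n}+\sum_{j=0}^{n-1}\delta_j(x_1,\ldots,x_n)\,t^{p^j}.
\end{equation}
Each $x_i$ is a root of \eqref{eq:dickson}, so the morphism
\[
\delta:=(\delta_0,\ldots,\delta_{n-1})\colon\bA^n\to\bA^n
\]
is finite. A finite morphism between smooth varieties of the same dimension is flat and surjective, and this applies to $\delta$.

\subsection{Barsotti--Tate groups}\label{par:BT}
Let $G$ be a $p$-divisible group over a smooth variety $S$, with Serre dual $G^\vee$. Its bundle of invariant differentials $\omega_G$ has rank $\dim G$. We call $G$ \emph{versal} if, for every point $s\in S$, its restriction to $\widehat{\sO}_{S,s}$ is the universal deformation of $G_s$ in characteristic $p$.

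\begin{fact}[{\cite[\S\S 3.3 and 4.3]{BBM82}, \cite[\S 4]{Ill85}}]\label{fact:dieudonne}
Let $\sH$ be the value on $S$ of the contravariant Dieudonn\'e crystal of $G$. It is a vector bundle whose rank is the height of $G$. It carries a connection $\nabla$, and it has the following properties.
\begin{enumerate}
\item There is an exact sequence of vector bundles $0\to\omega_G\to\sH\to\textup{Lie}(G^\vee)\to0$.
\item Frobenius and Verschiebung induce linear maps $\Phi\colon F^*\sH\to\sH$ and $V\colon\sH\to F^*\sH$, horizontal for the canonical connection on $F^*\sH$, with $\ker\Phi=\textup{im}\,V=F^*\omega_G$ and $\ker V=\textup{im}\,\Phi$.
\item If $G$ is versal, then the Kodaira--Spencer map $\omega_G\otimes\textup{Lie}(G^\vee)^\vee\to\Omega^1_S$ induced by $\nabla$ is an isomorphism.
\end{enumerate}
\end{fact}

\subsection{Unitary Shimura varieties}
The following statement contains everything we need about Shimura varieties.

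\begin{fact}[Kottwitz, Harris--Taylor]\label{fact:shimura}
For every $n\ge1$ there exist a smooth projective variety $S$ of dimension $n$ over $\overline{\bF}_p$, an abelian scheme $A\to S$, and a $p$-divisible group $G$ over $S$ such that
\begin{enumerate}
\item $G$ is versal, of dimension $1$ and height $n+1$,
\item $A[p^\infty]\cong (G\times G^\vee)^{n+1}$, and
\item the Hodge line bundle $\det\omega_A$ is ample.
\end{enumerate}
\end{fact}

Here is how to extract it from the literature. Choose an imaginary quadratic field $E$ in which $p=uu^c$ splits. Let $B$ be a central division algebra of degree $n+1$ over $E$ with invariants $\frac{1}{n+1}$ and $-\frac1{n+1}$ at the two places above each of one or two split primes $\ell\neq p$, and split elsewhere. The number of these primes is chosen to meet the parity condition of \cite[\S I.7]{HT01} (see also \cite[\S2]{TY07}), with $\mathbb{Q}$ as the totally real field. We obtain a unitary similitude group of signature $(1,n)$.

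Take a level that is hyperspecial at $p$ and sufficiently small away from $p$. The corresponding moduli scheme is smooth and projective of relative dimension $n$ at $u$ (\cite[\S5]{Kot92}, \cite[\S III.4]{HT01}). Let $S$ be a connected component of its geometric special fiber, and let $A$ be the universal abelian scheme. Since $B$ splits at $u$, we have $A[u^\infty]\cong G^{n+1}$ with $G$ of dimension $1$ and height $n+1$. The prime-to-$p$ polarization identifies $A[(u^c)^\infty]$ with the dual of $A[u^\infty]$. Versality is \cite[Lemma III.4.1]{HT01}, and the ampleness of $\det\omega_A$ is contained in \cite[Theorem 7.2.4.1]{Lan13}.

\section{Versal Frobenius modules: definition, examples and a normal form}

In this section $S$ is a smooth variety of dimension $n\ge1$. We first isolate the linear algebra on which the construction rests.

\begin{defn}\label{defn:module}
A \emph{versal Frobenius module} on $S$ consists of a vector bundle $\sH$ of rank $n+1$, a connection $\nabla$ on $\sH$, a line subbundle $\omega\subset\sH$ with quotient $\sQ:=\sH/\omega$, and a $p$-linear map $\phi\colon\sH\to\sH$, subject to three conditions.
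\begin{enumerate}
\item We have $\phi(\omega)=0$ and $\nabla\circ\phi=0$.
\item For every point $s$, the $p$-linear map $\sQ(s)\to\sH(s)$ induced by $\phi$ is injective.
\item The linear map $\kappa\colon\omega\otimes\sQ^\vee\to\Omega_S^1$ given by $\kappa(\eta\otimes\lambda)=\lambda(\nabla\eta)$ is an isomorphism.
\end{enumerate}
\end{defn}

Here and below, a linear form on $\sQ$ is also viewed as a linear form on $\sH$ vanishing on $\omega$. By (2), the image of $\phi$ generates a subbundle $\sD\subset\sH$ isomorphic to $F^*\sQ$. We denote the quotient line bundle by
\[
\sM:=\sH/\sD.
\]
The map $\phi$ induces a $p$-linear endomorphism $\psi$ of $\sQ$. The \emph{ordinary locus} $S^\circ\subseteq S$ is the open set of points $s$ such that $\psi$ is bijective on $\sQ(s)$.

\begin{exmp}\label{exmp:affine}
Let $S=\bA^n$ with coordinates $a_0,\ldots,a_{n-1}$, and let $\sH$ be the trivial bundle with a horizontal frame $h_0,\ldots,h_n$. Let $\omega$ be generated by $h_n+\sum_{j<n} a_jh_j$. The rules $\phi(\omega)=0$ and $\phi(h_j)=h_{j+1}$ for $j<n$ define a versal Frobenius module.
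\end{exmp}

\begin{exmp}\label{exmp:BT}
Let $G$ be a versal $p$-divisible group of dimension $1$ and height $n+1$ over $S$. With the notation of Fact \ref{fact:dieudonne}, set $\omega:=\omega_G$ and $\phi(h):=\Phi(F^*h)$. The sections $F^*h$ are horizontal for the canonical connection, so $\nabla\circ\phi=0$. The other conditions follow from Fact \ref{fact:dieudonne} (2) and (3), and we obtain a versal Frobenius module. Verschiebung induces an isomorphism
\[
\sM\cong F^*\omega_G\cong\omega_G^{\otimes p}.
\]
\end{exmp}

\begin{lemma}\label{lemma:ample}
In the setting of Fact \ref{fact:shimura}, the line bundle $\omega_G$ is ample.
\end{lemma}

\begin{proof}
We use the module of Example \ref{exmp:BT}, for which $\sQ=\textup{Lie}(G^\vee)$. Computing $\det\sH$ from the subbundles $\omega_G$ and $\sD$ gives
\[
\omega_G\otimes\det\sQ\cong\det\sH\cong(\det\sQ)^{\otimes p}\otimes\omega_G^{\otimes p}.
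\]
Hence $(\omega_G\otimes\det\sQ)^{\otimes (p-1)}$ is trivial. By Fact \ref{fact:shimura} (2), we have $\det\omega_A\cong(\omega_G\otimes\det\sQ^\vee)^{\otimes(n+1)}$. It follows that
\[
(\det\omega_A)^{\otimes(p-1)}\cong\omega_G^{\otimes 2(n+1)(p-1)},
\]
and the left-hand side is ample.
\end{proof}

The next statement shows that Example \ref{exmp:affine} is a model for any versal Frobenius module near a non-ordinary point, except that $h_0$ need not be horizontal.

\begin{prop}\label{prop:normal_form}
Let $(\sH,\nabla,\omega,\phi)$ be a versal Frobenius module on $S$, and let $s\in S$. There exist an affine open neighborhood $U$ of $s$ and a section $h_0$ of $\sH$ over $U$ with the following properties, where $h_j:=\phi^j(h_0)$.
\begin{enumerate}
\item The classes $e_0,\ldots,e_{n-1}$ of $h_0,\ldots,h_{n-1}$ form a frame of $\sQ|_U$. Thus there are unique functions $a_0,\ldots,a_{n-1}$ on $U$ such that
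\[
\eta:=h_n+\sum_{j=0}^{n-1}a_jh_j
\]
is a section of $\omega$.
\item We have $S^\circ\cap U=\{a_0\neq0\}$.
\item If $s\notin S^\circ$, then $\eta$ generates $\omega|_U$, the class of $h_0$ generates $\sM|_U$, and $a:=(a_0,\ldots,a_{n-1})\colon U\to\bA^n$ is \'etale.
\end{enumerate}
In particular, $S^\circ$ is dense in $S$.
\end{prop}

\begin{proof}
By Definition \ref{defn:module} (2), the map $\phi$ embeds the kernel of $\psi$ on $\sQ(s)$ into the line $\omega(s)$. Lemma \ref{lemma:cyclic} therefore provides a vector $e\in\sQ(s)$ such that $e,\psi(e),\ldots,\psi^{n-1}(e)$ is a basis. Any local section $h_0$ of $\sH$ lifting $e$ satisfies (1) near $s$. The map $\psi$ sends $e_0,\ldots,e_{n-1}$ to $e_1,\ldots,e_{n-1},-\sum a_je_j$, which gives (2).

Assume now that $a_0(s)=0$. The sections $h_1,\ldots,h_n$ form a frame of $\sD$, and $\eta(s)$ is a nontrivial linear combination of their values. Hence $\eta(s)\neq0$, and $\eta$ generates $\omega$ after shrinking $U$. Then $h_0,\ldots,h_{n-1},\eta$ is a frame of $\sH$, and so is $h_0,\ldots,h_n$. In particular, $h_0$ generates $\sM$.

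The sections $h_1,\ldots,h_n$ are horizontal, so that
\[
\nabla\eta=\sum_{j=0}^{n-1}\dd a_j\otimes h_j+a_0\nabla h_0.
\]
Let $(e_j^\vee)$ be the frame of $\sQ^\vee$ dual to $(e_j)$. By Definition \ref{defn:module} (3), the forms
\begin{equation}\label{eq:kappa}
\kappa_j:=\kappa(\eta\otimes e_j^\vee)=\dd a_j+a_0\,e_j^\vee(\nabla h_0),\qquad 0\le j\le n-1,
\end{equation}
are a frame of $\Omega^1_U$. They agree with the $\dd a_j$ at $s$, so $a$ is \'etale at $s$. Shrinking $U$ once more gives (3). Since $a_0$ is then not identically zero, $S^\circ$ is nonempty.
\end{proof}

\section{The cotangent bundle of the Igusa cover}

Throughout this section, $(\sH,\nabla,\omega,\phi)$ is a versal Frobenius module on a smooth variety $S$ of dimension $n$. By a \emph{chart} we mean a pair $(U,h_0)$ as in Proposition \ref{prop:normal_form}, and we keep the notation introduced there.

\subsection{The cover}
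Let $\Lambda$ be the closed subscheme of the total space of $\sQ^\vee$ parametrizing the linear forms $\lambda$ such that
\begin{equation}\label{eq:lambda}
\lambda(\psi(e))=\lambda(e)^p
\end{equation}
for every local section $e$ of $\sQ$. Both sides are $p$-linear in $e$, so it is enough to impose \eqref{eq:lambda} on a frame. In a chart, set $x:=\lambda(e_0)$. The conditions become
\begin{equation}\label{eq:P}
\lambda(e_j)=x^{p^j}\quad(0\le j\le n-1)\qquad\text{and}\qquad P(x)=0,\quad\text{where}\quad P(t):=t^{p^n}+\sum_{j=0}^{n-1}a_jt^{p^j}.
\end{equation}
Thus $\Lambda|_U$ is the zero scheme of $P$ in $U\times\bA^1$. It follows that $\Lambda$ is finite over $S$. It is \'etale over $S^\circ$, because $\partial P/\partial t=a_0$.

Let $\Lambda^n$ be the $n$-th fiber power of $\Lambda$ over $S$, with its tautological linear forms $\lambda_1,\ldots,\lambda_n$. Let $X^\circ\subseteq\Lambda^n$ be the open subscheme where they are linearly independent. In a chart, set $x_i:=\lambda_i(e_0)$. By Fact \ref{fact:moore}, a point lies in $X^\circ$ exactly when $x_1,\ldots,x_n$ are linearly independent over $\bF_p$ there. In that case $P$ has $p^n$ distinct roots. Hence $X^\circ$ lies over $S^\circ$, and it is the $\textup{GL}_n(\bF_p)$-torsor of bases of the group of roots of $P$.

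\begin{defn}
The \emph{Igusa cover} $f\colon X\to S$ is the closure of $X^\circ$ in $\Lambda^n$ with its reduced structure. It may be disconnected.
\end{defn}

\begin{rem}
In Example \ref{exmp:BT}, the scheme $\Lambda$ is the kernel of Verschiebung $G^{(p)}\to G$. Lemma \ref{lemma:local_model} below then expresses that $X$ parametrizes its bases in the sense of Drinfeld (\cite{Dri74}). This explains the name, but it plays no role in the proofs.
\end{rem}

\begin{lemma}\label{lemma:local_model}
In a chart, the functions $x_1,\ldots,x_n$ identify $f^{-1}(U)$ with the fiber product of $a\colon U\to\bA^n$ and $\delta\colon\bA^n\to\bA^n$. In particular, $f$ is finite, flat and surjective, and $f^{-1}(S^\circ)=X^\circ$.
\end{lemma}

\begin{proof}
Let $X_U\subset U\times\bA^n$ be the fiber product. It is finite, flat and surjective over $U$ by Paragraph \ref{par:dickson}. On $X_U$, the polynomial $P$ equals the product \eqref{eq:dickson}. Hence $P(x_i)=0$ for all $i$, and $X_U$ is a closed subscheme of $\Lambda^n|_U$.

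Over $S^\circ\cap U$, the scheme $X_U$ is flat and unramified, hence reduced. Its points there are the bases of the group of roots of the separable polynomial $P$. So it coincides with $X^\circ$ over $S^\circ\cap U$. By flatness, $a_0$ is not a zero divisor on $X_U$. Therefore $X_U$ is reduced and its open subset $\{a_0\ne0\}$ is dense. This shows that $X_U=f^{-1}(U)$.
\end{proof}

\subsection{The tautological forms}
We give $f^*\sH$ the pull-back connection and differentiate the linear forms $\lambda_i$. Explicitly, we define
\[
\theta_i\colon f^*\sH\to\Omega_X^1,\qquad \theta_i(h):=\dd\big(\lambda_i(h)\big)-\lambda_i(\nabla h).
\]
The Leibniz rule shows that $\theta_i$ is $\sO_X$-linear. If $h$ is a local section of $\sH$, then $\lambda_i(\phi(h))=\lambda_i(h)^p$ by \eqref{eq:lambda}, and $\nabla\phi(h)=0$. Both terms of $\theta_i(\phi(h))$ therefore vanish. So $\theta_i$ is zero on $f^*\sD$, and it induces a map $f^*\sM\to\Omega_X^1$, again denoted by $\theta_i$. For a local section $\eta$ of $\omega$ we have $\lambda_i(\eta)=0$, whence
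\begin{equation}\label{eq:theta_on_omega}
\theta_i(\eta)=-\dd f\big(\kappa(\eta\otimes\lambda_i)\big),
\end{equation}
where $\dd f\colon f^*\Omega_S^1\to\Omega_X^1$ is the natural map.

\medskip

In view of Example \ref{exmp:BT}, the next result contains Theorem \ref{thm:BT}.

\begin{thm}\label{thm:cotangent}
The scheme $X$ is smooth of pure dimension $n$, and
\[
\theta:=(\theta_1,\ldots,\theta_n)\colon (f^*\sM)^{\oplus n}\longrightarrow\Omega_X^1
\]
is an isomorphism.
\end{thm}

\begin{proof}
Over $S^\circ$, the morphism $f$ is \'etale and $\lambda_1,\ldots,\lambda_n$ is a frame of $f^*\sQ^\vee$. Let $\eta$ be a local generator of $\omega$. By \eqref{eq:theta_on_omega} and Definition \ref{defn:module} (3), the forms $\theta_1(\eta),\ldots,\theta_n(\eta)$ are a frame of $\Omega_X^1$. Over $S^\circ$, the map $\theta$ is thus a surjection between vector bundles of rank $n$, and hence an isomorphism.

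Let now $s\notin S^\circ$, and choose a chart satisfying Proposition \ref{prop:normal_form} (3). By Lemma \ref{lemma:local_model}, the morphism
\[
(x_1,\ldots,x_n)\colon f^{-1}(U)\to\bA^n
\]
is a base change of the \'etale morphism $a$. Hence $f^{-1}(U)$ is smooth of dimension $n$, and $\dd x_1,\ldots,\dd x_n$ is a frame of its cotangent bundle.

We compare this frame with the forms $\theta_i(h_0)$. Differentiating $P(x_i)=0$ gives
\begin{equation}\label{eq:dx}
a_0\,\dd x_i=-\sum_{j=0}^{n-1}x_i^{p^j}\dd a_j.
\end{equation}
On the other hand, $\eta\equiv a_0h_0$ modulo $\sD$, and $\lambda_i=\sum_j x_i^{p^j}e_j^\vee$ by \eqref{eq:P}. With the notation \eqref{eq:kappa}, formula \eqref{eq:theta_on_omega} becomes
\begin{equation}\label{eq:theta}
a_0\,\theta_i(h_0)=-\sum_{j=0}^{n-1}x_i^{p^j}\kappa_j.
\end{equation}
Both $(\dd a_j)$ and $(\kappa_j)$ are frames of $\Omega_U^1$, so there is a unit $u$ on $U$ with
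\[
\kappa_0\wedge\cdots\wedge\kappa_{n-1}=u\,\dd a_0\wedge\cdots\wedge\dd a_{n-1}.
\]
The same matrix $\big(x_i^{p^j}\big)$ occurs in \eqref{eq:dx} and in \eqref{eq:theta}. Taking exterior products, we obtain
\[
a_0^n\,\theta_1(h_0)\wedge\cdots\wedge\theta_n(h_0)=a_0^n\,u\,\dd x_1\wedge\cdots\wedge\dd x_n.
\]
This is an identity between sections of a line bundle on $f^{-1}(U)$, and $a_0$ is not a zero divisor there. We may therefore cancel $a_0^n$. Consequently $\theta_1(h_0),\ldots,\theta_n(h_0)$ is a frame of $\Omega_X^1$ over $f^{-1}(U)$. As $h_0$ generates $\sM|_U$, the theorem follows.
\end{proof}

\subsection{Projective examples}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement is preserved by extension of the algebraically closed base field, so we may take $k=\overline{\bF}_p$. Let $S$ and $G$ be as in Fact \ref{fact:shimura}. Let $X$ be a connected component of the Igusa cover attached to the module of Example \ref{exmp:BT}. By Theorem \ref{thm:cotangent}, it is a smooth variety of dimension $n$, and
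\[
\Omega_X^1\cong\big(f^*\omega_G^{\otimes p}\big)^{\oplus n}.
\]
Since $f$ is finite, $X$ is projective, and $\sA:=f^*\omega_G$ is ample by Lemma \ref{lemma:ample}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Set $\sL:=\sA^{\otimes p}$, so that $\Omega_X^1\cong\sL^{\oplus n}$ and $\sO_X(K_X)\cong\sL^{\otimes n}$ are ample. Every pull-back of a projectively trivial bundle is projectively trivial, hence semistable. This gives (1) and the first part of (2). We have $c_1(X)=-nc_1(\sL)$ and $c_2(X)=\binom n2c_1(\sL)^2$, so
\[
2(n+1)c_2(X)-nc_1(X)^2=-n\,c_1(\sL)^2,
\]
which is the rest of (2). If $X$ lifted to $W_2(k)$, then $H^j(X,\Omega_X^i\otimes\sL^\vee)$ would vanish for $i+j<\min(n,p)$ by \cite[Corollaire 2.8]{DI87}. But $1<\min(n,p)$ and $h^0(X,\Omega^1_X\otimes\sL^\vee)=n$. This proves (3).
\end{proof}

\section{Projectively trivial tangent bundles in dimension 2}

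The surfaces of Theorem \ref{thm:surfaces} are abelian covers in the style of Hirzebruch (\cite{Hir83}; see \cite{Eas08} for a use of this method in positive characteristic). The branch curves come from the graph of a Frobenius endomorphism and from its transpose.

Fix a power $q\ge3$ of $p$, and set $m:=q-1$. Let $C\subset\mathbb{P}^2$ be the smooth curve $x_0^{q+1}+x_1^{q+1}+x_2^{q+1}=0$, so that $\Omega^1_C\cong\sO_C(q-2)$. Let $\sigma\colon C\to C$ be the $k$-morphism raising the coordinates to the power $q^2$. On $C\times C$, we write $H_1$ and $H_2$ for the pull-backs of the hyperplane class and $\Delta$ for the diagonal, and we set
\[
\Gamma_1:=\{(\sigma(y),y)\mid y\in C\},\qquad\Gamma_2:=\{(x,\sigma(x))\mid x\in C\},\qquad N:=H_1+H_2-\Delta.
\]

\begin{lemma}\label{lemma:classes}
The divisor $N$ is ample, and $\Gamma_i+mH_i\sim qN$ for $i\in\{1,2\}$.
\end{lemma}

\begin{proof}
The sections $x_iy_j-x_jy_i$ of $\sO(H_1+H_2)$ cut out $\Delta$ as a scheme. They therefore generate $\sO(N)$. The resulting morphism to the dual plane sends $(x,y)$ to a line containing $x$ and $y$. It is finite because $C$ contains no line, so $N$ is ample.

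Let $y\in C$, and let $\ell_y$ be the line $\sum x_iy_i^q=0$. It contains $y$, and it contains $\sigma(y)$ because $\sum y_i^{q^2}y_i^q=\big(\sum y_i^{q+1}\big)^q=0$. For $z\in\ell_y$ we have
\[
\sum_i (y_i+tz_i)^{q+1}=t^q\sum_i y_iz_i^q+t^{q+1}\sum_i z_i^{q+1}.
\]
Thus $\ell_y$ meets $C$ at $y$ with multiplicity at least $q$. For general $y$ we have $\sigma(y)\ne y$, and then $\ell_y$ cuts out $qy+\sigma(y)$ on $C$. The section $\sum x_iy_i^q$ of $\sO(H_1+qH_2)$ vanishes on no fiber of the second projection, and $\Delta$ and $\Gamma_1$ are sections of that projection. Its divisor is therefore $q\Delta+\Gamma_1$. This gives $\Gamma_1+mH_1\sim qN$, and the other relation follows by symmetry.
\end{proof}

\begin{lemma}\label{lemma:root}
There exist a connected finite \'etale cover $g\colon Y\to C\times C$ and a line bundle $\sB_Y$ on $Y$ with $\sB_Y^{\otimes m}\cong g^*\sO(N)$.
\end{lemma}

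\begin{proof}
The integer $m$ is prime to $p$. By the Kummer sequence, it is enough to find $g$ such that $g^*$ vanishes on the \'etale cohomology group $H^2(C\times C,\mathbb{Z}/m)$. Let $C'\to C$ be the maximal abelian \'etale cover of exponent $m$. Pull-back to $C'$ kills $H^1(C,\mathbb{Z}/m)$. It also kills $H^2(C,\mathbb{Z}/m)$, because $C$ has positive genus and so $m$ divides the degree of the cover. By the K\"unneth formula, $Y:=C'\times C'$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
For $i\in\{1,2\}$, set
\[
\sK_i:=g^*\textup{pr}_i^*\Omega_C^1\cong g^*\sO\big((q-2)H_i\big)\qquad\text{and}\qquad\sA_i:=\sB_Y^{\otimes q}\otimes g^*\sO(-H_i).
\]
Then $\Omega_Y^1=\sK_1\oplus\sK_2$. By Lemma \ref{lemma:classes}, the line bundle $\sA_i^{\otimes m}$ has a section $s_i$ with divisor $g^*\Gamma_i$.

We claim that each point $w$ of $Y$ has local coordinates $t_1,t_2$ such that $\dd t_i$ generates $\sK_i$, and such that $t_i$ is an equation of $g^*\Gamma_i$ if $w$ lies on that curve. It is enough to check this on $C\times C$. If $w\notin\Gamma_i$, take a local coordinate on the $i$-th factor. If $w\in\Gamma_1$, let $z$ be a local coordinate on $C$ at $\textup{pr}_1(w)$, and set $t_1:=z(x)-z(\sigma(y))$. Since $\dd\sigma=0$, we have $\dd t_1=\textup{pr}_1^*\dd z$. The zero locus of $t_1$ is then smooth at $w$ and contains the germ of $\Gamma_1$, so $t_1$ is a local equation of $\Gamma_1$. The case of $\Gamma_2$ is symmetric, and the claim follows.

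Let $\pi\colon X\to Y$ be a connected component of the finite cover defined by the equations $u_1^m=s_1$ and $u_2^m=s_2$ in the total space of $\sA_1\oplus\sA_2$. Let $D_i$ be the divisor of $u_i$, so that $\sO_X(D_i)\cong\pi^*\sA_i$. Near a point above $w$, and locally in the \'etale topology, $\pi$ is given by $t_i=v_i^m$ if $w\in g^*\Gamma_i$ and by $t_i=v_i$ otherwise. Thus $X$ is smooth with coordinates $v_1,v_2$, and $\pi$ is separable. In the ramified case, $v_i$ is an equation of $D_i$ and $\dd t_i=mv_i^{m-1}\dd v_i$. It follows that
\[
\Omega_X^1=(\pi^*\sK_1)\big((m-1)D_1\big)\oplus(\pi^*\sK_2)\big((m-1)D_2\big)
\]
inside the sheaf of rational $1$-forms. Since $m-1=q-2$, the $i$-th summand is isomorphic to
\[
\pi^*\big(g^*\sO(H_i)\otimes\sA_i\big)^{\otimes(q-2)}\cong\pi^*\sB_Y^{\otimes q(q-2)},
\]
which does not depend on $i$. Finally, $\sB:=\pi^*\sB_Y$ is ample by Lemma \ref{lemma:classes}, as $g\circ\pi$ is finite.
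\end{proof}

\begin{exmp}
Let $q=3$, and let $d$ be the degree of $X\to C\times C$. The curve $C$ has genus $3$, and $\Gamma_1$ and $\Gamma_2$ meet in $28$ points. The cover is tame, so
\[
c_2(X)=d\Big(16-2\cdot\tfrac12\,(-4-28)-\tfrac34\cdot28\Big)=27d.
\]
On the other hand, $K_X$ is numerically the pull-back of $3N$, and $N^2=12$. Hence $c_1(X)^2=108d=4c_2(X)$, in agreement with Theorem \ref{thm:surfaces}.
\end{exmp}

\section{Divisibility of the canonical class}

We end with the proof of Proposition \ref{prop:divisibility}. As in the proof of \cite[Theorem 1.4]{Dru26}, the connection is extracted from the exterior derivatives of local coframes. A linear retraction replaces the division by $n-1$ used there, so that the argument applies for every $p$.

\begin{proof}[Proof of Proposition \ref{prop:divisibility}]
Let $W:=k^n$ with basis $w_1,\ldots,w_n$. Since $n\ge2$, the linear map
\[
W\to(\wedge^2W)^{\oplus n},\qquad w\mapsto(w\wedge w_1,\ldots,w\wedge w_n),
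\]
is injective. Fix a linear left inverse $\rho$.

Choose generators $\ell_i$ of $\sL$ on the members $U_i$ of an open cover, with $\ell_i=g_{ij}\ell_j$. The isomorphism $\sL^{\oplus n}\cong\Omega_X^1$ yields frames $\alpha_1^i,\ldots,\alpha_n^i$ of $\Omega^1_{U_i}$ with $\alpha_r^i=g_{ij}\alpha_r^j$. The $i$-th frame identifies $\Omega^1_{U_i}$ with $W\otimes\sO_{U_i}$. It thereby turns $\rho$ into a linear map $\rho_i\colon(\Omega^2_{U_i})^{\oplus n}\to\Omega^1_{U_i}$ such that
\[
\rho_i(\beta\wedge\alpha_1^i,\ldots,\beta\wedge\alpha_n^i)=\beta
\]
for every $1$-form $\beta$. Rescaling a frame of $\Omega^1$ by $g_{ij}$ rescales the induced frame of $\Omega^2$ by $g_{ij}^2$, so $\rho_i=g_{ij}^{-1}\rho_j$.

Set $\beta_i:=\rho_i(\dd\alpha_1^i,\ldots,\dd\alpha_n^i)$. From
\[
\dd\alpha_r^i=g_{ij}\Big(\dd\alpha_r^j+\frac{\dd g_{ij}}{g_{ij}}\wedge\alpha_r^j\Big)
\]
we get $\beta_i=\beta_j+\dd g_{ij}/g_{ij}$. The formulas $\nabla\ell_i=\beta_i\otimes\ell_i$ therefore define a connection on $\sL$.

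Let $\nu\colon C\to X$ be a morphism from a smooth projective curve, and let $s$ be a nonzero rational section of $\nu^*\sL$. The rational $1$-form $\nabla s/s$ has residue $\textup{ord}_c(s)$ at each point $c\in C$. By the residue theorem, $\deg\nu^*\sL$ is zero in $k$.
\end{proof}

The varieties constructed in this article do not lift to $W_2(k)$, which leaves the following case open.

\begin{question}
Let $X$ be a smooth projective variety of dimension at least $2$ over $k$ that lifts to $W_2(k)$. Suppose that the pull-back of $T_X$ to every smooth projective curve is semistable. Is $K_X$ numerically trivial?
\end{question}

\end{document}
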